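# The Assouad and lower spectra of Bedford–McMullen carpets from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Fraser–Yu formulae for the Assouad and lower spectra of a Bedford–McMullen carpet. Counting horizontal digits before vertical digits gives one identity, valid for every pair of scales. Both spectra follow with no case distinction in $\theta$, and so do the box, Assouad and lower dimensions. A related count gives both spectra of Bedford–McMullen sponges in every dimension.

## 1. Introduction

Let $N(E,r)$ be the least number of closed $r$-balls covering $E$. For a non-empty compact set $F$ and $z\in F$, put
$$N_z(R,r)=N(B(z,R)\cap F,\,r).$$
For $\theta\in(0,1)$, the *Assouad spectrum* $\dim_{\rm A}^\theta F$ is the infimum of those $\alpha$ for which $N_z(R,r)\lesssim (R/r)^\alpha$, uniformly over $z\in F$ and small $R$, where $r=R^{1/\theta}$. The *lower spectrum* $\dim_{\rm L}^\theta F$ is the supremum of those $\alpha$ for which $N_z(R,r)\gtrsim (R/r)^\alpha$ in the same range. Allowing all $r<R$ gives the Assouad and lower dimensions.

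We use the maximum norm. The choice of norm does not affect these quantities, because multiplying $r$ by a constant changes $N(E,r)$ by a bounded factor.

Fix integers $2\le m<n$ and a set $D\subseteq\{0,\dots,m-1\}\times\{0,\dots,n-1\}$ with $|D|\ge2$. The *Bedford–McMullen carpet* is $F=\Pi(D^{\mathbb N})$, where
$$\Pi(\omega)=\Big(\sum_{k\ge1}i_km^{-k},\ \sum_{k\ge1}j_kn^{-k}\Big),\qquad \omega=((i_k,j_k))_{k\ge1}.$$
Let $\pi D$ be the set of first coordinates of elements of $D$. For $i\in\pi D$ let $C_i=\#\{j:(i,j)\in D\}$. These column sizes have minimum $C_{\min}$, maximum $C_{\max}$ and mean $\bar C=|D|/|\pi D|$. Put
$$\gamma=\frac{\log m}{\log n},\qquad s(C)=\frac{\log|\pi D|}{\log m}+\frac{\log C}{\log n},\qquad \beta=s(\bar C),$$
$$f_\theta(C)=\frac{1}{1-\theta}\left(\beta-\theta\Big(\frac{\log(|D|/C)}{\log m}+\frac{\log C}{\log n}\Big)\right).$$

**Theorem 1.** *We have $\dim_{\rm B}F=\beta$, $\dim_{\rm A}F=s(C_{\max})$ and $\dim_{\rm L}F=s(C_{\min})$. For all $\theta\in(0,1)$,*
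$$\dim_{\rm A}^\theta F=\min\{f_\theta(C_{\max}),\ \dim_{\rm A}F\},\qquad \dim_{\rm L}^\theta F=\max\{f_\theta(C_{\min}),\ \dim_{\rm L}F\}.$$
*Both spectra are analytic and monotone on $(0,\gamma)$ and constant on $(\gamma,1)$. Each has exactly one phase transition, at $\gamma$, except that both are constant when $C_{\min}=C_{\max}$.*

### Previous work

The box dimension is due to Bedford [3] and McMullen [12], the Assouad dimension to Mackay [11], and the lower dimension to Fraser [4]. The statement about the spectra is the first main theorem of Fraser and Yu [7, Theorem 3.3]; see also [5, Theorem 8.3.3].

The simplest earlier proof I know is the original one. It orders four stopping levels, which splits the argument into $\theta\le\gamma$ and $\theta\ge\gamma$. In each regime it builds a cover of an approximate square in stages. Four propositions then compute the exponents, and the three dimension formulae are quoted to identify the constants. The replacement of balls by approximate squares is asserted without proof.

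Banaji, Fraser, Kolossváry and Rutar [2] obtain the Assouad spectrum of all Gatzouras–Lalley carpets, using the method of types and Lagrange duality. Random and infinite-dimensional versions appear in [6] and [9]. Huo [8] extends the staged covering argument to sponges in $\mathbb R^3$, where there are five orderings of the levels. In higher dimensions he treats the smallest and largest ranges of $\theta$.

### What is new

We prove the following estimate, which is stronger than Theorem 1.

**Theorem 2.** *For $0<r\le R\le1$ let $\Lambda=\min\{R/r,\ R^{1-1/\gamma}\}$. With constants depending only on the carpet,*
$$\max_{z\in F}N_z(R,r)\asymp (R/r)^\beta\Lambda^{s(C_{\max})-\beta},\qquad \min_{z\in F}N_z(R,r)\asymp (R/r)^\beta\Lambda^{s(C_{\min})-\beta}.$$

We still use the approximate squares of Bedford and McMullen, but we count in a different order. All horizontal digits are chosen first and all vertical digits afterwards. The count is then the average of a product, and it evaluates to the single identity (1) below. Written out in the two regimes, (1) gives the two products found in [7].

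This removes the ordering lemma, the staged covers and the four separate computations. No dimension formula is quoted, and the passage from approximate squares to balls is proved.

**Section 2 is the entire proof of Theorems 1 and 2.** The later sections are supplements. Section 3 answers the question of Fraser and Yu on sponges [7, Question 3.12] for every dimension and every $\theta$. Section 4 gives short proofs of their percolation and self-conformal theorems.

## 2. The proof

For $0<\rho\le1$ let
$$p(\rho)=\lceil\log_m(1/\rho)\rceil,\qquad q(\rho)=\lceil\log_n(1/\rho)\rceil,$$
so that $q(\rho)\le p(\rho)$. Two sequences in $D^{\mathbb N}$ lie in the same *$\rho$-cell* (approximate square) if they share their first $p(\rho)$ horizontal digits $i_k$ and their first $q(\rho)$ vertical digits $j_k$.

Fix $0<r\le R\le1$. Write $p,q$ for $p(R),q(R)$ and $p',q'$ for $p(r),q(r)$. Let $Z(\omega)$ be the number of $r$-cells in the $R$-cell of $\omega$.

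### Step 1. The identity

To specify such an $r$-cell, first choose the new horizontal digits $i_{p+1},\dots,i_{p'}\in\pi D$. They are unconstrained, since $q\le p$. Then choose the new vertical digits $j_{q+1},\dots,j_{q'}$. Their columns are now known, since $q'\le p'$, so $j_k$ has $C_{i_k}$ possible values. Hence
$$Z(\omega)=\sum_{i_{p+1},\dots,i_{p'}\in\pi D}\ \prod_{q<k\le q'}C_{i_k},$$
where $i_1,\dots,i_p$ are the digits of $\omega$. Averaging over the free digits replaces each $C_{i_k}$ with $k>p$ by $\bar C$. Therefore
$$Z(\omega)=|\pi D|^{\,p'-p}\ \bar C^{\,q'-q}\prod_{q<k\le\min\{p,q'\}}\frac{C_{i_k}}{\bar C}.\tag{1}$$
The factor before the product is $\asymp(R/r)^\beta$, because $m^{p'-p}\asymp n^{q'-q}\asymp R/r$. The product has $\ell=\min\{p,q'\}-q$ terms. Since $n^p\asymp R^{-1/\gamma}$ and $n^{q}\asymp R^{-1}$, we have $n^\ell\asymp\Lambda$.

### Step 2. From cells to balls

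The image under $\Pi$ of a $\rho$-cell lies in a closed rectangle of the $m^{-p(\rho)}\times n^{-q(\rho)}$ grid, and distinct cells correspond to distinct rectangles. The side lengths lie in $(\rho/n,\rho]$. So each image has diameter at most $\rho$, and a $\rho$-ball meets the images of at most $K=(2n+2)^2$ $\rho$-cells.

Applying these two facts at the scales $R$ and $r$ gives, for $z=\Pi(\omega)$,
$$K^{-1}Z(\omega)\ \le\ N_z(R,r)\ \le\ K\max\{Z(\omega'):\Pi(\omega')\in B(z,R)\}.\tag{2}$$
By (1) and (2), every $z\in F$ satisfies
$$(R/r)^\beta\,(C_{\min}/\bar C)^\ell\ \lesssim\ N_z(R,r)\ \lesssim\ (R/r)^\beta\,(C_{\max}/\bar C)^\ell.\tag{3}$$

### Step 3. Constant sequences attain both bounds

Let $\omega$ be the constant sequence with digit $(i,j)\in D$, and let $z=\Pi(\omega)$. The first coordinate of $z$ is $x=i/(m-1)$.

Suppose the horizontal digits of $\omega'$ first differ from $i$ at position $k$, and let $x'$ be the first coordinate of $\Pi(\omega')$. Then
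$$m^k(x'-x)=(i'_k-i)+t-x\qquad\text{for some }t\in[0,1].$$
This is at least $1-x\ge1/(m-1)$ if $i'_k>i$, and at most $-x\le-1/(m-1)$ if $i'_k<i$. So $|x'-x|>m^{-k-1}$, which exceeds $R$ when $k\le p-2$.

Thus $\Pi(\omega')\in B(z,R)$ forces $i'_k=i$ for all $k\le p-2$. The products in (1) for $\omega$ and $\omega'$ then differ in at most two terms, so $Z(\omega')\le n^2Z(\omega)$. By (2),
$$N_z(R,r)\asymp Z(\omega)\asymp(R/r)^\beta(C_i/\bar C)^\ell.$$
Taking $C_i=C_{\min}$ or $C_{\max}$ shows that both bounds in (3) are attained up to constants. Since $(C/\bar C)^\ell=(n^\ell)^{s(C)-\beta}\asymp\Lambda^{s(C)-\beta}$, this proves Theorem 2. ∎

### Step 4. Reading off Theorem 1

Taking $R=1$ gives $N(F,r)\asymp r^{-\beta}$, so $\dim_{\rm B}F=\beta$. We always have $1\le\Lambda\le R/r$, and $\Lambda=R/r$ when $r=R^{1/\gamma}$. Hence $\dim_{\rm A}F=s(C_{\max})$ and $\dim_{\rm L}F=s(C_{\min})$.

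Now let $r=R^{1/\theta}$. Then
$$\Lambda=(R/r)^{\min\{1,u(\theta)\}},\qquad u(\theta)=\frac{1/\gamma-1}{1/\theta-1}.$$
So the Assouad and lower spectra equal
$$\beta+(s(C)-\beta)\min\{1,u(\theta)\},\tag{4}$$
with $C=C_{\max}$ and $C=C_{\min}$ respectively.

The coefficient $\frac{\log(|D|/C)}{\log m}+\frac{\log C}{\log n}$ equals $s(C)-(s(C)-\beta)/\gamma$, so $f_\theta(C)=\beta+(s(C)-\beta)u(\theta)$. Since $s(C_{\min})\le\beta\le s(C_{\max})$, (4) is the stated pair of formulae.

Finally, $u$ is analytic, $u'>0$ and $u(\gamma)=1$. For either choice of $C$, we have $s(C)=\beta$ exactly when $C_{\min}=C_{\max}$. The remaining assertions follow from (4). ∎

**Remark.** For the lower spectrum, some argument like Step 3 is necessary, because a thin cell may touch a thick one. Consider the dyadic construction that keeps every dyadic subinterval of $[0,\frac12]$, together with the intervals $[\frac12,\frac12+2^{-k}]$. Counting cells would give lower spectrum $0$, but the limit set is $[0,\frac12]$. In particular, the lower-spectrum formula for Moran sets in [7, Theorem 6.1] needs an extra hypothesis.

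## 3. Sponges

Fix integers $2\le n_1\le\dots\le n_d$ and a non-empty set $D\subseteq\prod_{c=1}^d\{0,\dots,n_c-1\}$. The *Bedford–McMullen sponge* is $F=\Pi(D^{\mathbb N})$, where the $c$-th coordinate of $\Pi(\omega)$ is $\sum_k\omega_{k,c}\,n_c^{-k}$.

Let $\pi_a$ be the projection onto the first $a$ coordinates, with $\pi_0$ constant. For $0\le a\le b\le d$ and $e\in D$, put
$$C_{ab}(e)=\#\{\pi_be':e'\in D,\ \pi_ae'=\pi_ae\}.$$
Let $\lambda_c=1/\log n_c$, $\lambda_0=\infty$ and $\lambda_{d+1}=0$. Put $I_a=[\lambda_{a+1},\lambda_a)$, and write $|I|$ for the length of an interval.

**Theorem 3.** *For all $\theta\in(0,1)$,*
$$\dim_{\rm A}^\theta F=\frac1{1-\theta}\sum_{0\le a<b\le d}|\theta I_a\cap I_b|\,\log\max_{e\in D}C_{ab}(e).$$
*The lower spectrum is given by the same formula with $\min$ in place of $\max$.*

*Proof.* Let $p_c(\rho)=\lceil\lambda_c\log(1/\rho)\rceil$. A $\rho$-cell prescribes the first $p_c(\rho)$ digits in each coordinate $c$. At position $k$ it therefore prescribes $\pi_a\omega_k$, where $a=a_k(\rho)$ is determined by $k-1\in\log(1/\rho)\,I_a$.

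Take $r=e^{-v}$ and $R=e^{-\theta v}$ with $v>0$, and define $Z$ as before. Inequality (2) holds with $K=(2n_d+2)^d$, by the same proof. Different positions impose no constraints on each other, so
$$Z(\omega)=\prod_{k\ge1}C_{a_k(R),\,a_k(r)}(\omega_k).\tag{5}$$
Factors with $a_k(R)=a_k(r)$ equal $1$. A pair $a<b$ occurs at $v\,|\theta I_a\cap I_b|+O(1)$ positions. Each factor can be maximised or minimised separately, and $R/r=e^{(1-\theta)v}$. Hence $\max Z$ and $\min Z$ are comparable to $R/r$ raised to the two claimed exponents.

By (2), it remains only to find $z\in F$ with $N_z(R,r)\lesssim\min Z$. Let $\omega$ minimise $Z$, and write $h=|D|$ and $p_c=p_c(R)$. Let $\eta$ be a sequence of period $h$ that runs through $D$. Put
$$V=\{k\ge1:p_c-h\le k\le p_c\text{ for some }c\}.$$
Define $\omega^*$ to agree with $\eta$ on $V$ and with $\omega$ elsewhere, and let $z=\Pi(\omega^*)$.

Suppose $\Pi(\omega')\in B(z,R)$. We claim that $\omega'$ and $\omega^*$ share their first $t=p_c-h-1$ digits in coordinate $c$. This is trivial if $t\le0$, or if all elements of $D$ have the same $c$-th coordinate. Otherwise, the next $h$ digits of $\omega^*$ in that coordinate are neither all $0$ nor all $n_c-1$. So $z_c$ lies at distance at least $n_c^{-t-h}>R$ from both ends of the $n_c$-adic interval determined by its first $t$ digits. Thus $\Pi(\omega')_c$ lies in the interior of that interval, which proves the claim.

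It follows that the factors in (5) for $\omega'$ and $\omega$ agree whenever $k\notin V$. All factors lie in $[1,h]$, so $Z(\omega')\le h^{d(h+1)}Z(\omega)$. Now (2) gives $N_z(R,r)\lesssim\min Z$. ∎

## 4. Percolation and self-conformal sets

### Mandelbrot percolation

Subdivide $[0,1]^d$ into $n$-adic cubes, and retain each cube independently with probability $p>n^{-d}$. Let $F$ be the limit set and put $\mu=pn^d>1$. As in [7], we use the classical fact that $\dim_{\rm B}F$ exists and equals $\log_n\mu$ almost surely on non-extinction (see [10]).

**Theorem 4** ([7, Theorem 5.1]). *Almost surely on non-extinction, $\dim_{\rm A}^\theta F=\log_n\mu$ for all $\theta\in(0,1)$.*

Fraser and Yu expand every moment of a Galton–Watson process. Troscheit [13] instead quotes an exponential moment theorem of Athreya [1]. We follow Troscheit's idea, but normalise by a rate slightly above the mean. The moment bound then takes one line.

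*Proof.* For a level-$s$ cube $Q$, let $Y_k(Q)$ count the level-$(s+k)$ cubes that survive in the percolation started from $Q$. This is a Galton–Watson process with offspring $X\sim{\rm Bin}(n^d,p)$.

Fix $\nu>\mu$. Choose $\delta>0$ so that $\mathbb Ee^{tX}\le e^{\mu(e^t-1)}\le e^{\nu t}$ for $0\le t\le\delta$. Conditioning on the previous generation gives
$$\mathbb E\,e^{\delta Y_k/\nu^k}\le\mathbb E\,e^{\delta Y_{k-1}/\nu^{k-1}}\le\dots\le e^\delta.$$
Hence $\mathbb P\big(Y_k(Q)>(s+k)^2\nu^k\big)\le e^{\delta-\delta(s+k)^2}$. There are $n^{ds}$ cubes of level $s$, so these probabilities are summable over all pairs $(Q,k)$. By Borel–Cantelli, almost surely only finitely many of the events occur.

An $R$-ball meets boundedly many cubes of level $\lceil\log_n(1/R)\rceil$. So almost surely, for all small $R$, all $r\le R$ and all $z\in F$,
$$N_z(R,r)\lesssim\log^2(1/r)\,(R/r)^{\log_n\nu}.$$
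This gives $\dim_{\rm A}^\theta F\le\log_n\nu$ for all $\theta$ at once. Now let $\nu\downarrow\mu$ along a sequence.

The reverse inequality follows from the value of the box dimension and the bound $N(F,r)\lesssim N(F,R)\max_zN_z(R,r)$. ∎

### Self-conformal sets

Let $F$ be a self-conformal set with bounded distortion, and let $s$ be the zero of its pressure. Let $\mu$ be the projected Gibbs measure, which gives a cylinder of contraction ratio $\rho$ mass $\gtrsim\rho^s$. Let $t$ be the supremum of those $t'$ for which $\mu(B(z,\rho))\lesssim\rho^{t'}$ uniformly. Theorem 4.1 of [7] states that
$$\dim_{\rm A}^\theta F\le\frac{s-t\theta}{1-\theta}.$$

The standard volume argument suffices. Each ball $B(y,r/2)$ with $y\in F$ contains a cylinder of contraction ratio $\asymp r$, and so has mass $\gtrsim r^s$. Take a maximal subset of $B(z,R)\cap F$ with mutual distances greater than $r$. It has at least $N_z(R,r)$ points, and the $r/2$-balls about them are disjoint and lie in $B(z,2R)$. Thus $N_z(R,r)\,r^s\lesssim R^{t'}$ for every $t'<t$. Put $R=r^\theta$ and let $t'\uparrow t$. ∎
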